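# The ground states of Kitaev's abelian quantum double models: a short proof along two spirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cha, Naaijkens and Nachtergaele proved that the infinite volume ground states of Kitaev's quantum double model for a finite abelian group $G$ split into $|G|^2$ sectors, and that every pure ground state is equivalent to a single-excitation state. We give a short, self-contained proof. Numbering the vertices and faces of $\mathbb Z^2$ along two interlocking spirals turns the model into two classical Potts chains on a half-line. A ground state has at most one domain wall in each chain, and its sector is the value of the spins at infinity.

## 1. The model and the theorem

Let $G$ be a finite abelian group and $\widehat G$ its character group, both written additively. Put $Q=\widehat G\times G$. Each edge of $\mathbb Z^2$, oriented up or right, carries the space $\ell^2(G)$. The algebra $\mathcal A_{\rm loc}$ of local observables, with norm closure $\mathcal A$, is generated by the edge operators

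$$X_e^g|k\rangle=|k+g\rangle,\qquad Z_e^\xi|k\rangle=\xi(k)|k\rangle\qquad(g\in G,\ \xi\in\widehat G).$$

For the reversed edge $\bar e$, put $X_{\bar e}^g=X_e^{-g}$ and $Z_{\bar e}^\xi=Z_e^{-\xi}$. For either orientation, $(X_e,Z_e)$ is a *Weyl pair*: a pair of unitary representations of $G$ and $\widehat G$ with $Z^\xi X^g=\xi(g)X^gZ^\xi$.

Every Weyl pair generates a copy of $B(\ell^2(G))$ in which it takes the form above. Indeed, if $p_k$ is the spectral projection on which $Z^\xi=\xi(k)$ for all $\xi$, then the operators $X^{g-k}p_k$ are matrix units.

The star and plaquette operators of Kitaev [K] are

$$A_v^g=\prod_{e\text{ leaving }v}X_e^g,\qquad B_f^\xi=\prod_{e\text{ with }f\text{ on its left}}Z_e^\xi .$$

They all commute, because a star and a plaquette share either no edge or two edges whose phases cancel. They therefore define commuting observables, the *charges* $a_v\in\widehat G$ and *fluxes* $b_f\in G$, by $A_v^g=a_v(g)$ and $B_f^\xi=\xi(b_f)$. We write $\mathbf 1(\cdots)$ for their joint spectral projections.

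Let $V_L$ be the set of vertices whose stars lie in $[-L,L]^2$, and $F_L$ the set of faces in that square. The dynamics is given by

$$H_L=\sum_{v\in V_L}\mathbf 1(a_v\ne0)+\sum_{f\in F_L}\mathbf 1(b_f\neq0),\qquad \delta(T)=\lim_{L\to\infty}[H_L,T].$$

A state $\omega$ on $\mathcal A$ is a *ground state* if $\omega(T^*\delta(T))\ge0$ for all $T\in\mathcal A_{\rm loc}$. Let $K$ be the set of ground states.

**Sectors.** For $q=(\chi,c)\in Q$, the projection onto total charge $q$ in the square is

$$D_L^q=\mathbf 1\Big(\sum_{v\in V_L}a_v=\chi,\ \sum_{f\in F_L}b_f=c\Big).$$

For $\omega\in K$ put, whenever the limits exist,

$$\lambda_q(\omega)=\lim_{L\to\infty}\omega(D_L^q),\qquad \omega^q=\text{w}^*\text{-}\lim_{L\to\infty}\frac{\omega(\,\cdot\,D_L^q)}{\omega(D_L^q)} .$$

As in [CNN, Definition 4.3], $K^q$ is the set of states $\omega^q$ with $\omega\in K$ and $\lambda_q(\omega)>0$.

**Single-excitation states.** The state $\omega^q_{v,f}$ of [N, FN] is obtained from the vacuum, in which all charges and fluxes vanish. One applies a ribbon operator starting at a vertex $v$ and an adjacent face $f$, and sends its other end to infinity.

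The ribbon operator is a string of $Z$'s along a path times a string of $X$'s across a dual path. By the Weyl relation, $Z_e^\chi$ moves a charge $\chi$ along $e$, and $X_e^c$ moves a flux $c$ across $e$. So only the ends of the strings are affected, and in $\omega^q_{v,f}$, with probability one,

$$a_v=\chi,\qquad b_f=c,\qquad\text{all other charges and fluxes vanish.}\tag{1}$$

This is the only property we use. The proof will show that exactly one state satisfies (1).

**Theorem** ([CNN, Theorem 2.2]).

1. *For every $\omega\in K$, the limits $\lambda_q(\omega)$ exist. If $\lambda_q(\omega)>0$, then $\omega^q$ exists and is a ground state. Summing over these $q$ gives a convex decomposition*
$$\omega=\sum_q\lambda_q(\omega)\,\omega^q,\qquad \omega^q\in K^q .$$
2. *Each $K^q$ is a face of the set of all states. In particular, its extreme points are pure.*
3. *The states $\omega^q_{v,f}$ lie in $K^q$, and every pure state in $K^q$ is equivalent to each of them: the GNS representations are unitarily equivalent. Pure states in different sectors are inequivalent.*

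## 2. Earlier work and what is new

I know of two earlier proofs. The original one [CNN] uses ribbon operators and finite volume Hamiltonians with boundary terms. It takes the uniqueness of the vacuum and the purity of the single-excitation states from [AFH1, N, FN].

Recently Cheng, Higson, Polo Ojito and Prodan [CHPP], building on [PP1, PP2], recovered the classification from a general theory of stabilizer codes. They present $\mathcal A$ as a groupoid algebra by Kumjian–Renault theory, and then apply the ground state theorem of Laca, Larsen and Neshveyev [LLN]. Their theory covers many models not treated here. It also parametrizes the pure ground states of each sector by the rays of an $\ell^2$ space, which is the pure case of (6) below.

The new ingredient here is an explicit isomorphism from the whole local algebra of the plane to that of a half-infinite spin chain. It makes the Hamiltonian classical and nearest-neighbour, and it turns $D_L^q$ into a condition on two spins. The three proofs compare as follows.

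| Step | [CNN] | [CHPP] | This paper |
|---|---|---|---|
| Structure of the model | ribbon calculus, quoted results on the vacuum | $C^*$-diagonal, Weyl groupoid, cocycle | one change of variables (Lemmas 1 and 2) |
| Ground state inequality | boundary loop identity, inclusion–exclusion induction | theorem of [LLN] | test on a matrix unit (Lemma 3) |
| Sectors and equivalence | Cauchy estimates, ribbon deformations, asymptotic equivalence criterion | pure states of a boundary groupoid algebra with $T_0$ orbit space | one compactness argument (Lemma 4) |

The proof uses no result from these papers. It needs only linear algebra, basic properties of the trace norm, and the uniqueness of the GNS representation.

Two ideas are borrowed. First, on a finite torus the toric code ($G=\mathbb Z_2$) is known to be equivalent to two Ising chains [NO, PSSVC]. Our spirals are an infinite volume counterpart of the "snake and comb" of [AFH2]. Second, Lemma 3 is the chain version of [CNN, Lemma 4.2], and rests on the same observation that fusing excitations lowers the energy.

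## 3. From the plane to a chain

**Lemma 1.** *The vertices and faces can be enumerated as $v_1,v_2,\dots$ and $f_1,f_2,\dots$ so that:*

*(a) $v_n$ and $v_{n+1}$ are joined by an edge $e_n$, the faces $f_n$ and $f_{n+1}$ share an edge $e_n'$, and every edge occurs exactly once in the list $e_1,e_1',e_2,e_2',\dots$;*

*(b) $V_L=\{v_n:n\le(2L-1)^2\}$ and $F_L=\{f_n:n\le(2L)^2\}$.*

*Proof.* Let the vertices follow the square spiral from the origin `o`, and let the faces follow the corridor between its windings. In the picture the faces are numbered, the edges $e_n$ are drawn, and the edges $e_n'$ are omitted.

```
+----+----+----+----+
| 10    9    8    7 |
+    +----+----+    +
| 11 |  2    1 |  6 |
+    +    o----+    +
| 12 |  3    4    5 |
+    +----+----+----+
| 13   14   15   16   ...
+----+----+----+----+--- ...
```

In coordinates, the $k$-th winding ($k\ge1$) is

$$(1-k,1-k)\to(k,1-k)\to(k,k)\to(-k,k)\to(-k,-k),$$

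and $f_n$ is the face with centre $(\frac12,\frac12)-v_n$. The first $(2L-1)^2$ vertices fill $[1-L,L-1]^2$, and the first $(2L)^2$ fill $[1-L,L]^2$. This gives (b).

For (a), let $\varphi(x,y)=(y-x)(x+y-\frac12)$. The spiral consists of the horizontal edges with $\varphi\ge0$ at their midpoint and the vertical edges with $\varphi<0$ at their midpoint. The map $z\mapsto(\frac12,\frac12)-z$ preserves $\varphi$, so the same rule describes the dual edges $f_nf_{n+1}$. An edge and its dual edge are perpendicular and have the same midpoint, so exactly one of them is used. ∎

Consider a chain with sites $n=1,2,\dots$, each carrying $\ell^2(Q)$. Let $\mathcal M_N=B(\ell^2(Q^N))$ be the algebra of the first $N$ sites. The *spin* $s_n=(\sigma_n,\tau_n)\in Q$ is the observable that reads the basis label at site $n$. Put $s_0=0$.

**Lemma 2.** *There is a $*$-isomorphism $\mathcal A_{\rm loc}\cong\bigcup_N\mathcal M_N$ under which $(a_{v_n},b_{f_n})=s_n-s_{n-1}$ for all $n\geq1$.*

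*Proof.* Orient $e_n$ away from $v_n$, and $e_n'$ so that $f_n$ is on its left. Put

$$U_n^g=\prod_{i\le n}A_{v_i}^g,\qquad W_n^\xi=\prod_{i\le n}B_{f_i}^\xi .$$

Interior edges cancel in these products. The only unprimed edge with exactly one endpoint among $v_1,\dots,v_n$ is $e_n$. The only primed edge bordering exactly one of $f_1,\dots,f_n$ is $e_n'$. Hence

$$U_n^g=X_{e_n}^g\cdot(X\text{'s on primed edges}),\qquad W_n^\xi=Z_{e_n'}^\xi\cdot(Z\text{'s on unprimed edges}).\tag{2}$$

So $(U_n,Z_{e_n})$ and $(X_{e_n'},W_n)$ are Weyl pairs. Operators from different pairs commute. For $U_n$ and $W_m$ this holds because stars commute with plaquettes. In every other case, by (2), the two operators are both of $X$ type, are both of $Z$ type, or act on disjoint sets of edges.

We can solve (2) for $X_{e_n}$ and $Z_{e_n'}$, so these pairs generate $\mathcal A_{\rm loc}$. Thus $\mathcal A_{\rm loc}$ is the tensor product of the commuting full matrix algebras that they generate.

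Let site $n$ consist of the two factors with index $n$. Give it the basis $|\chi,c\rangle$ in which $U_n^g=\chi(g)$ and $W_n^\xi=\xi(c)$. Then $s_n=\sum_{i\le n}(a_{v_i},b_{f_i})$. ∎

The isomorphism is isometric on each matrix algebra, so it extends to $\mathcal A$. We use it as an identification from now on.

Let $d(q,r)\in\{0,1,2\}$ be the number of coordinates in which $q,r\in\widehat G\times G$ differ. Lemmas 1(b) and 2 give

$$\delta(T)=\sum_{n\ge1}[h_n,T],\qquad h_n=d(s_{n-1},s_n),\tag{3}$$

$$D_L^{(\chi,c)}=\mathbf 1\big(\sigma_{(2L-1)^2}=\chi,\ \tau_{(2L)^2}=c\big).\tag{4}$$

For local $T$, only finitely many terms in (3) are nonzero. This is the dynamics of two ferromagnetic Potts chains $\sigma$ and $\tau$, pinned to $0$ at the left end.

## 4. The ground states of the chain

Call a finite or infinite sequence $u=(u_1,u_2,\dots)$ in $Q$ *geodesic* if, starting from $u_0=0$, each of its two coordinates jumps at most once. Define

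$$R_N=h_1+\dots+h_N-d(0,s_N)\in\mathcal M_N .$$

This operator is diagonal. Each coordinate of a word $u\in Q^N$ contributes to the eigenvalue $R_N(u)$ its number of jumps, minus one if it ends away from $0$. So $R_N(u)\ge0$, with equality exactly when $u$ is geodesic.

**Lemma 3.** *A state $\omega$ is a ground state if and only if $\omega(R_N)=0$ for all $N$.*

*Proof.* Let $\omega\in K$ and $u\in Q^N$. Take the constant word $w=(u_N,\dots,u_N)$ and put $T=|w\rangle\langle u|\in\mathcal M_N$. Since $w_N=u_N$, the operator $T$ commutes with $h_n$ for $n>N$. On $w$, the sum $h_1+\dots+h_N$ equals $d(0,u_N)$. Therefore $\delta(T)=-R_N(u)\,T$, and

$$0\le\omega(T^*\delta(T))=-R_N(u)\,\omega(|u\rangle\langle u|).$$

Summing over $u$ gives $\omega(R_N)\le0$, so $\omega(R_N)=0$.

Conversely, suppose $\omega(R_N)=0$ for all $N$, and let $T\in\mathcal M_{N-1}$. Then $\delta(T)=[R_N,T]$, and $\omega(T^*TR_N)=0$ by the Cauchy–Schwarz inequality. Hence $\omega(T^*\delta(T))=\omega(T^*R_NT)\ge0$. ∎

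Let $S_q$ be the set of infinite sequences in $Q$ that are eventually equal to $q$. Put $\mathcal H=\bigoplus_q\ell^2(S_q)$, and let $\Pi_q$ be the projection onto $\ell^2(S_q)$. Letting $\mathcal M_N$ act on the first $N$ entries defines a representation $\pi=\bigoplus_q\pi_q$ of $\mathcal A$ on $\mathcal H$. In the strong operator topology,

$$\pi(D_L^q)\to\Pi_q,\qquad \pi\big(|w_1\dots w_N\rangle\langle u_1\dots u_N|\big)\to|w\rangle\langle u|\quad(u,w\in S_q).\tag{5}$$

Indeed, both sequences are bounded, and on each basis vector they eventually agree with the stated limit. For the first sequence this follows from (4).

By (5), an operator commuting with $\pi(\mathcal A)$ commutes with all the matrix units of each $\ell^2(S_q)$. It is therefore a linear combination of the $\Pi_q$. So *the representations $\pi_q$ are irreducible and pairwise inequivalent.*

Let $\Gamma_q\subset S_q$ be the set of geodesic sequences with limit $q$, and put $\Gamma=\bigcup_q\Gamma_q$. For a density matrix $\rho$ on $\mathcal H$, write $\omega_\rho=\operatorname{Tr}(\rho\,\pi(\cdot))$.

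**Lemma 4.** *The ground states are exactly the states $\omega_\rho$ with $\rho$ supported in $\ell^2(\Gamma)$.*

*Proof.* Each $\pi(R_N)$ vanishes on $\ell^2(\Gamma)$, so these are ground states by Lemma 3.

Conversely, let $\omega\in K$. Embed $\ell^2(Q^N)$ in $\mathcal H$ by repeating the last letter of each word forever, and let $P_N$ be the finite-rank projection onto the image. Let $\rho_N$ be the density matrix of $\omega|_{\mathcal M_N}$, regarded as an operator on $\mathcal H$. By Lemma 3, it is supported in $\ell^2(\Gamma)$. Operators in $\mathcal M_{N-1}$ do not touch the last letter, so $\omega_{\rho_N}=\omega$ on $\mathcal M_{N-1}$. It therefore suffices to find a subsequence of $(\rho_N)$ that converges in trace norm: its limit $\rho$ is supported in $\ell^2(\Gamma)$ and satisfies $\omega_\rho=\omega$.

Lemma 3 gives $\sum_{n\le N}\omega(h_n)=\omega(d(0,s_N))\le2$ for all $N$. Hence

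$$\varepsilon_m:=\sum_{n>m}\omega(h_n)\to0 .$$

A word that is not constant from place $m$ onwards has $h_n\ge1$ for some $n>m$. So $\operatorname{Tr}\big(\rho_N(1-P_m)\big)\le\varepsilon_m$ for all $N$ and $m$. The Cauchy–Schwarz inequality for the Hilbert–Schmidt norm now gives

$$\|\rho_N-P_m\rho_NP_m\|_1\le2\|(1-P_m)\rho_N\|_1\le2\|(1-P_m)\rho_N^{1/2}\|_2\le2\sqrt{\varepsilon_m}.$$

For every $m$, the whole sequence thus lies within $2\sqrt{\varepsilon_m}$ of a bounded subset of a finite-dimensional space. It is therefore totally bounded in trace norm, and has a convergent subsequence. ∎

## 5. Proof of the theorem

**Part 1.** Let $\omega\in K$, and write $\omega=\omega_\rho$ as in Lemma 4. Since $\Pi_q$ commutes with $\pi(\mathcal A)$, (5) gives

$$\omega(TD_L^q)\to\operatorname{Tr}\big(\Pi_q\rho\,\Pi_q\,\pi(T)\big)\qquad(T\in\mathcal A).$$

So $\lambda_q(\omega)$ exists and equals $\operatorname{Tr}(\Pi_q\rho\,\Pi_q)$. If it is positive, then $\omega^q$ exists and has density matrix $\Pi_q\rho\,\Pi_q/\lambda_q(\omega)$. This matrix is supported in $\ell^2(\Gamma_q)$, so $\omega^q\in K$. The decomposition follows from $\sum_q\Pi_q=1$.

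**Part 2.** We have just seen that every state of $K^q$ has a density matrix supported in $\ell^2(\Gamma_q)$. Conversely, such a density matrix gives a ground state with $\lambda_q(\omega)=1$. Finally, a ground state with $\lambda_q(\omega)=1$ satisfies $\omega=\omega^q\in K^q$, by Part 1. Together with Lemma 3, this shows that

$$K^q=\{\omega_\rho:\rho\text{ is supported in }\ell^2(\Gamma_q)\}\tag{6}$$

and

$$K^q=\{\text{states }\omega:\ \omega(R_N)=0\text{ for all }N,\ \ \omega(1-D_L^q)\to0\}.\tag{7}$$

The operators in (7) are positive. So a proper convex combination of two states satisfies these conditions if and only if both states do. Thus $K^q$ is a face. An extreme point of a face is extreme in the whole state space, hence pure.

**Part 3.** Let $\omega_\rho$ in (6) be pure. Diagonalizing $\rho$ writes it as a mixture of vector states, so by purity it is the vector state of a unit vector in $\ell^2(\Gamma_q)$. Since $\pi_q$ is irreducible, this vector is cyclic. Hence the GNS representation of $\omega_\rho$ is $\pi_q$.

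Now let $q=(\chi,c)$, $v=v_i$ and $f=f_j$. Let $u\in\Gamma_q$ be the sequence whose first coordinate is $0$ before place $i$ and $\chi$ from there on, and whose second coordinate is $0$ before place $j$ and $c$ from there on. By Lemma 2, condition (1) says that $s_n=u_n$ with probability one, for every $n$. Equivalently, for every $N$, the rank-one projection $|u_1\dots u_N\rangle\langle u_1\dots u_N|$ of $\mathcal M_N$ has expectation one.

Exactly one state has this property, namely the vector state of $|u\rangle$. So $\omega^q_{v,f}$ lies in $K^q$, and its GNS representation is also $\pi_q$. The last claim of Part 3 holds because the $\pi_q$ are pairwise inequivalent. ∎

## 6. By-products

Nothing in this section is needed for the theorem.

**An explicit description of the sectors.** By (5), the state determines the matrix entries of $\rho$ in (6). So $K^q$ is affinely isomorphic to the set of density matrices on $\ell^2(\Gamma_q)$. An element of $\Gamma_{(\chi,c)}$ is a choice of one vertex if $\chi\ne0$, and of one face if $c\neq0$. For $q=0$, this recovers the uniqueness and purity of the vacuum.

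**Closures of the sectors** ([CNN, Theorem 4.8]). *Let $q=(\chi,c)$ and $I=\{0,\chi\}\times\{0,c\}$. The weak\* closure of $K^q$ is the convex hull $C$ of $\bigcup_{r\in I}K^r$.*

*Proof.* A geodesic sequence has its limit in $I$ exactly when all its entries lie in $I$. So $C$ is the set of $\omega\in K$ with $\omega(\mathbf 1(s_n\in I))=1$ for all $n$. This set is weak\* closed and contains $K^q$.

Conversely, let $\omega\in C$. A geodesic word ending in $I$ remains geodesic when followed by $q,q,\dots$. So the states $\omega|_{\mathcal M_N}\otimes|qq\dots\rangle\langle qq\dots|$ lie in $K^q$, and they converge to $\omega$ as $N\to\infty$. ∎

**The toric code diagonal.** For $G=\mathbb Z_2$, Polo Ojito and Prodan [PP1] proved that some automorphism of $\mathcal A$ carries the standard diagonal, generated by the $Z_e$, onto the algebra generated by the stars and plaquettes. They asked for an explicit one. The proof of Lemma 2 shows that

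$$Z_{e_n}\mapsto U_n,\qquad X_{e_n}\mapsto Z_{e_n},\qquad Z_{e_n'}\mapsto W_n,\qquad X_{e_n'}\mapsto X_{e_n'}$$

defines an automorphism. It has the required property, because the $U_n$ and $W_n$ generate the same algebra as the stars and plaquettes.
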